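# Computing differential privacy of labelled Markov chains with self-products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *labelled Markov chain* is a finite-state probabilistic system with hidden states and visible outputs. For a given $\varepsilon$, the least $\delta$ for which such a system is $(\varepsilon,\delta)$-differentially private is a distance between two distributions on infinite words. At $\varepsilon=0$ it is the total variation distance. Total variation has been known to be approximable since 2014, but with no complexity bound unless the chain terminates. Kiefer asked whether polynomial space suffices, whether the non-strict threshold problem is decidable, and how hard approximation is for deterministic chains.

We answer all three questions, the last using a weighted form of the self-product of Barthe et al. The distance can be computed to $k$ bits in polynomial space, and the non-strict threshold problem is undecidable. For deterministic chains, computing $k$ bits is equivalent to #P, and total variation has a fully polynomial approximation scheme. For general chains, even constant additive error is NP-hard. Finally, we show that the asymmetric bisimilarity distance, previously computed with an NP oracle, is computable in polynomial time.

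## I. Introduction

Probabilistic model checking computes the probability of a given event in a given system, usually by solving linear equations. Differential privacy [10] does not fit this pattern. It compares two executions, and it does so on every event at once. When the state of the system is hidden, the event that best separates the executions need not be recognizable by a finite automaton.

*Computing differential privacy.* Let $P$ and $Q$ be the output distributions of a system on two adjacent inputs, and let $\alpha=e^\varepsilon$. The system is $(\varepsilon,\delta)$-private exactly when
$$\delta_\alpha(P,Q)=\sup_E\big(P(E)-\alpha Q(E)\big)$$
is at most $\delta$ for every such ordered pair. We study this number for labelled Markov chains, also called hidden Markov models.

Chen and Kiefer [5] showed that $\delta_1$ can be approximated, by computing upper and lower bounds until they are close. Their argument gives no rate. Kiefer [16] proved that deciding $\delta_1>\tau$ is impossible, and that for *terminating* chains approximation is #P-hard and in PSPACE. Chistikov, Murawski and Purser [8] extended these results to $\delta_\alpha$. Kiefer's paper ends with three questions.

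1. Does the PSPACE bound hold for chains that produce infinite words?
2. Is the non-strict threshold problem, $\delta_1\ge\tau$, decidable?
3. How hard is approximation when the state and the output determine the next state?

*Self-products for Markov chains.* Our algorithms for deterministic chains adapt the method of Barthe et al. [1]. They run two copies of a program in lockstep, replace each pair of random draws by one nondeterministic choice shared by both copies, and record the cost of that choice in a ghost variable. Privacy follows if the ghost variable is small on every path.

For a Markov chain, a bound on every path is often unavailable. Consider a program that stops with probability $1/2$ in each round, and otherwise reports a secret bit correctly with probability $2/3$. Each report costs $\ln 2$, and there is no bound on the number of reports.

We therefore keep the sign of the cost and give each path a weight. A step that has probability $p$ in one copy and $q$ in the other adds $\ln(p/q)$ to the ghost variable and has weight $\sqrt{pq}$. In the example, stopping has weight $1/2$ and each of the two reports has weight $\sqrt2/6$. These weights sum to less than $1$. In general the product loses weight exactly when its two sides disagree about the next output. Since there is only one unit of weight to lose, they cannot disagree for long.

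*Contributions.* In §III we turn this observation into an explicit convergence rate. It reduces infinite words to finite words in polynomial time and answers the first question positively. In §IV we show that the bisimilarity bound of [8] is computable in polynomial time. In §V we study three families of chains. The first determines the complexity of approximation for deterministic chains, the second shows that the non-strict threshold problem is undecidable, and the third rules out efficient approximation in general unless P = NP. We do not close the gap between #P and PSPACE for general chains.

## II. A primer on labelled Markov chains

**Definition 1.** A *labelled Markov chain* has a set $S$ of $n$ states, a finite alphabet $\Sigma$, and nonnegative rational matrices $M(a)$, for $a\in\Sigma$, whose sum is stochastic. For a word $w=a_1\cdots a_t$ write $M(w)=M(a_1)\cdots M(a_t)$. A distribution $x$ on $S$, viewed as a row vector, induces the measure $P_x$ on $\Sigma^\omega$ under which the prefix $w$ has probability $P_x(w)=xM(w)\mathbf 1$.

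An *instance* consists of a chain, two rational initial distributions $\pi_1,\pi_2$, and a rational $\alpha=e^\varepsilon\ge1$, all written in binary. Two separate chains form an instance by disjoint union. We put $P=P_{\pi_1}$ and $Q=P_{\pi_2}$, and write $p(w)$ and $q(w)$ for their prefix probabilities. Let $D\ge2$ be a common denominator of the entries of the matrices and initial distributions, of polynomial bit length.

An observer who sees only $t$ letters achieves
$$\delta_{\alpha,t}=\sum_{|w|=t}\big(p(w)-\alpha q(w)\big)_+=1-\sum_{|w|=t}\min\big(p(w),\alpha q(w)\big).\tag{1}$$
These numbers increase to $\delta_\alpha$, because finite unions of cylinders approximate every event under $P+Q$.

A chain is *terminating* if from every state it almost surely emits an end marker, after which it emits only that marker. This is the finite-word model of [16].

**Theorem 1 ([16]).** *For a terminating chain and $k$ in unary, a rational within $2^{-k}$ of $\delta_1$ can be computed in polynomial space.*

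A *probabilistic automaton* has a rational stochastic matrix for each input letter, an initial state, and a set of accepting states. Write $\mathrm{acc}(w)$ for the probability that it accepts $w$.

**Theorem 2 ([19]; see also [13]).** *It is undecidable whether a probabilistic automaton has a word $w$ with $\mathrm{acc}(w)>1/2$.*

The parameter $\alpha$ can be moved by padding.

**Lemma 1.** *Let $\nu$ be the point mass on a terminating word that starts with a fresh letter. Put $\widehat P=P/\alpha+(1-1/\alpha)\nu$, and define $\widehat Q$ likewise. Then*
$$\delta_1(\widehat P,Q)=1-\frac{1-\delta_\alpha(P,Q)}{\alpha},\qquad \delta_\alpha(P,\widehat Q)=\delta_1(P,Q).$$

*Proof.* The best event includes the fresh word in the first case and excludes it in the second. ∎

Finally, two discrete distributions $\mu,\mu'$ with $B=\sum_z\sqrt{\mu(z)\mu'(z)}$ satisfy the standard inequalities
$$1-B\le\delta_1(\mu,\mu')\le\sqrt{2(1-B)}.\tag{2}$$

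## III. Self-products

### A. Product construction

The product in [1] requires both copies to follow the same control path. Hidden states need not agree, so we synchronize only the outputs. Each copy keeps the conditional distribution of its state.

```
(x1, x2, v) ← (π1, π2, 0)
while true do
    choose a ∈ Σ
    p_a ← x1 M(a) 1;   q_a ← x2 M(a) 1
    assume p_a > 0 and q_a > 0
    x1 ← x1 M(a) / p_a;   x2 ← x2 M(a) / q_a
    v ← v + ln(p_a / q_a)
```

This program makes no random choices. We give each iteration the weight $\sqrt{p_aq_a}$, and each run the product of its weights. Runs correspond to words $w$ with $p(w)q(w)>0$. By induction on $w$, the state and weight after the run are
$$x_1(w)=\frac{\pi_1M(w)}{p(w)},\quad x_2(w)=\frac{\pi_2M(w)}{q(w)},\quad v(w)=\ln\frac{p(w)}{q(w)},\quad \rho(w)=\sqrt{p(w)q(w)}.$$
Sums involving these quantities range over such words only. The total weight at time $t$ is $B_t=\sum_{|w|=t}\rho(w)$, and $B_0=1$. By Cauchy–Schwarz, $B_t$ is nonincreasing.

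### B. An alternative characterization of privacy

The weighted values of the ghost variable determine the privacy parameter exactly.

**Lemma 2.** *For every $t$,*
$$1-\delta_{\alpha,t}=\sqrt\alpha\sum_{|w|=t}\rho(w)\,e^{-|v(w)-\varepsilon|/2}.$$

*Proof.* Apply $\min(y,z)=\sqrt{yz}\,e^{-|\ln(y/z)|/2}$ to each nonzero term of (1). ∎

### C. Convergence of the self-product

Our main theorem removes the termination hypothesis from Theorem 1.

**Theorem 3.** *Let $K=n\cdot n!\cdot D^{n^2}$. For every instance and every integer $N\ge1$,*
$$0\le\delta_\alpha-\delta_{\alpha,nN}\le K\sqrt{2\alpha/N}.$$
*Given $k$ in unary, computing $\delta_\alpha$ within $2^{-k}$ reduces in polynomial time to the same problem for terminating chains with $\alpha=1$. In particular, it can be done in polynomial space.*

The theorem rests on the following lemma. It bounds everything an observer can learn after time $t$ by the weight lost in the next $n$ steps.

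**Lemma 3.** *For every $t$,*
$$(\delta_\alpha-\delta_{\alpha,t})^2\le2\alpha K^2\,(B_t-B_{t+n}).$$

Both statements are proved in Appendix B.

## IV. Comparison with bisimilarity distances

Bisimilarity distances also reason about pairs of states, but have no ghost variable. They give an upper bound on $\delta_\alpha$ in place of its value.

Following [8], suppose that each state $s$ emits a fixed label and then moves according to a distribution $\mu_s$. For $d\in[0,1]^{S\times S}$, set $F(d)(s,s')=1$ if the labels of $s$ and $s'$ differ. Otherwise, let $F(d)(s,s')$ be the value of the linear program
$$\max_{f\in[0,1]^S}\ \sum_uf(u)\big(\mu_s(u)-\alpha\mu_{s'}(u)\big)\quad\text{subject to}\quad f(u)-\alpha f(u')\le d(u,u')\ \text{ for all }u,u'.$$

The *asymmetric bisimilarity distance* $ld_\alpha$ is the least fixed point of $F$. Chistikov et al. prove that it bounds $\delta_\alpha$ and compute it with an NP oracle. To obtain a polynomial-time bound, they pin the zeros of $ld_\alpha$ and take the greatest fixed point, $lgd_\alpha$. They leave open whether the two coincide. For $\alpha=1$, polynomial time was known [4].

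**Theorem 4.** *We have $ld_\alpha=lgd_\alpha$, and this distance is computable in polynomial time.*

*Proof.* The map $F$ is monotone. It is also concave, because the constraints are jointly linear in $f$ and $d$. We adapt the classical uniqueness argument for such maps [15].

Suppose the support of $d$ is contained in that of $d'$. Then $d'\ge cd$ for some $c\in(0,1]$, so $F(d')\ge F(cd)\ge cF(d)$. Hence the support of $F(d)$ is a monotone function of the support of $d$.

Put $G=F^{n^2}$. The supports of the iterates $F^j(0)$ stabilize at $U=\operatorname{supp}G(0)$. We can find $U$ in polynomial time by evaluating $F$ on indicator vectors. The vectors supported in $U$ form a complete lattice that $F$ preserves, so this lattice contains a fixed point. Therefore $x=ld_\alpha$ is supported in $U$.

Let $y$ be supported in $U$ with $y\le F(y)$, and let $c$ be the largest number in $[0,1]$ with $cy\le x$. Since $G$ is monotone and concave,
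$$x=G(x)\ge G(cy)\ge cG(y)+(1-c)G(0)\ge cy+(1-c)G(0).$$
If $c<1$, then $x>cy$ at every coordinate of $U$, contradicting maximality. So $y\le x$. As $x\ge G(0)$, the support of $x$ is exactly $U$, and $lgd_\alpha=x$.

Finally, $y\le F(y)$ is expressed by polynomially many linear constraints, using one auxiliary vector $f$ for each pair of states. Maximizing the sum of the entries of $y$, with support restricted to $U$, returns $x$. ∎

## V. Examples

We now consider three families of chains. In the first, the product has finitely many control states and yields efficient algorithms. The other two show what cannot be done once states are hidden.

### A. Deterministic chains

Call an instance *deterministic* if $\pi_1,\pi_2$ are point masses and each row of each $M(a)$ has at most one nonzero entry. Its runs may be infinite, or may have exponential expected length, so unrolling the chain does not give an efficient algorithm.

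**Theorem 5.** *For deterministic instances the following hold.*

1. *Given $k$ in unary, $\delta_\alpha$ can be computed within $2^{-k}$ in polynomial time with a #P oracle. This task is #P-hard.*
2. *Given $\eta\in(0,1)$, $\delta_\alpha$ can be computed within $\eta(\delta_\alpha+\alpha-1)$ by a deterministic algorithm, in time polynomial in the instance size and $1/\eta$.*

For $\alpha=1$, the second part is a relative approximation of total variation. The hardness claim follows directly from [2]; the upper bounds are new.

*Proof.* Here $x_1$ and $x_2$ are always single states, so the product is a weighted graph on pairs of states. Call a pair *unequal* if its two next-letter distributions differ. Let $Z$ be the set of pairs from which no unequal pair is reachable. Inside $Z$, the ghost variable is constant and no weight is lost. If the initial pair is in $Z$, then $P=Q$ and $\delta_\alpha=0$. Assume otherwise.

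*Runs outside $Z$ lose their weight.* Let $H$ be the weight matrix restricted to pairs outside $Z$. Every edge has weight at least $1/D$. By (2), the outgoing weight of an unequal pair is at most $1-1/(2D^2)$. Every pair outside $Z$ reaches an unequal pair in fewer than $n^2$ steps. Thus
$$\|H^{n^2}\|_\infty\le1-\tfrac12D^{-n^2-1},\qquad \sum_{j\ge0}\|H^j\|_\infty\le C:=2n^2D^{n^2+1}.$$
Let $W$ be the prefix-free set of words whose run first enters $Z$ at the last letter. Letting $t\to\infty$ in Lemma 2 gives
$$1-\delta_\alpha=\sqrt\alpha\sum_{w\in W}\rho(w)\,e^{-|v(w)-\varepsilon|/2}.\tag{3}$$

*The ghost variable has a computable Fourier transform.* Define
$$\varphi(\omega)=\sum_{w\in W}\rho(w)\,e^{i\omega(v(w)-\varepsilon)},$$
so that $|\varphi|\le1$. Multiply each edge weight by $e^{i\omega\ln(p_a/q_a)}$. Let $H(\omega)$ be the resulting matrix outside $Z$, and let $h(\omega)$ be the vector of total weights of edges into $Z$. Then $\varphi(\omega)$ is $e^{-i\omega\varepsilon}$ times the entry of $(I-H(\omega))^{-1}h(\omega)$ at the initial pair.

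The inverse has norm at most $C$. Perturbing the matrix by $\xi\le1/(2C)$ in norm therefore changes the inverse by at most $2C^2\xi$. So we can round the entries and solve a rational linear system. This computes $\varphi(\omega)$ to $j$ bits in time polynomial in $j$, the instance size, and the bit length of $\omega$.

Let $X$ have density $1/(\pi(x^2+1/4))$ on $(0,\infty)$. The Cauchy identity $\mathbb E\cos(Xu)=e^{-|u|/2}$ turns (3) into
$$1-\delta_\alpha=\sqrt\alpha\;\mathbb E\operatorname{Re}\varphi(X).\tag{4}$$
Let $\Lambda=2\delta_\alpha+\alpha-1$, which is the total variation norm of the signed measure $P-\alpha Q$. From $\sqrt{yz}\,|\ln(y/z)|\le|y-z|$ we obtain
$$\sqrt\alpha\sum_{w\in W}\rho(w)\,|v(w)-\varepsilon|\le\sum_{w\in W}|p(w)-\alpha q(w)|\le\Lambda\le\alpha+1.\tag{5}$$

*Part 1.* By (5), $\sqrt\alpha\,\varphi$ is $(\alpha+1)$-Lipschitz. The density of $X$ is bounded and Lipschitz, and $\Pr[X>R]\le1/(\pi R)$. Hence a Riemann sum with exponentially many terms approximates (4) within $2^{-k-1}$. Each term can be computed to polynomially many bits in polynomial time, and a #P oracle adds them.

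For hardness, computing the total variation between two product distributions on $\{0,1\}^m$ is #P-hard [2]. Deterministic chains generate these distributions. Their distance is a multiple of $D^{-m}$, so polynomially many bits determine it.

*Part 2.* We first bound $\Lambda$ below. If $\alpha>1$, put $\Lambda_0=\alpha-1$. If $\alpha=1$, put $\Lambda_0=D^{-n^2}$. In the latter case, take a shortest word leading to an unequal pair. Some one-letter extension has different probabilities under $P$ and $Q$, and both are multiples of $D^{-n^2}$. So $\Lambda\ge\Lambda_0$ in both cases.

Set $\theta=\lceil10/\eta\rceil^{-2}$ and $R=\lceil\alpha/(\theta\Lambda_0)\rceil$. Replace $X$ in (4) by the rounded variable $X'$ of Lemma 5 in Appendix A. By that lemma and (5), the error is at most
$$3\sqrt\theta\,\Lambda+\sqrt\alpha/R\le0.4\,\eta\Lambda.$$
The variable $X'$ takes $O(\theta^{-1}\log(R/\theta))$ values, each of polynomial bit length. Their probabilities are computed from arctangents. We can therefore evaluate the rounded expression within $0.1\,\eta\Lambda_0$ in polynomial time. The total error is at most $\eta\Lambda/2\le\eta(\delta_\alpha+\alpha-1)$. ∎

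### B. A uniform threshold

The proof in [16] that $\delta_1>\tau$ is undecidable builds instances whose distance is always at least $\tau$. For the non-strict problem we need the reverse: a computable *upper* bound that is attained exactly when an undecidable condition holds. We obtain it by averaging an absolute value over a uniform threshold. The average is quadratic, and a product automaton computes it exactly.

**Theorem 6.** *Fix a rational $\alpha\ge1$. Given a terminating instance and a rational $\tau$, it is undecidable whether $\delta_\alpha\ge\tau$.*

*Proof.* By Lemma 1 we may take $\alpha=1$. Take a probabilistic automaton over an alphabet $\Gamma$, with matrices $A(c)$ whose entries have common denominator $N\ge2$.

We build two chains. In each round, both emit a uniformly random pair in $\Gamma\times\{0,\dots,N-1\}$ with probability $1/2$. Otherwise they emit one bit and terminate. Write $w$ and $y$ for the two components of the sequence of pairs, $j$ for its length, and $L=N^j$.

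The first chain runs the automaton on $w$ in its hidden state. Its final bit is $1$ exactly when that state is accepting.

The second chain has hidden states *undecided*, *yes* and *no*, and starts undecided. On a digit $b$, an undecided chain moves to *yes* with probability $b/N$, stays with probability $1/N$, and otherwise moves to *no*. The other two states do not change. The final bit is $1$ with probability $1/4$, $1/2$ and $0$ in these three states respectively. Given $y$, the bit is therefore $1$ with probability $r(y)/2$, where
$$r(y)=\sum_{i=1}^jy_iN^{-i}+\frac1{2L}.$$
The chains give $(w,y)$ the same distribution, so
$$\delta_1=\tfrac12\,\mathbb E\,\big|2\,\mathrm{acc}(w)-r(y)\big|.$$

Fix $w$ and put $u=2\,\mathrm{acc}(w)$, a multiple of $1/L$ in $[0,2]$. The number $r(y)$ is uniform on the midpoints $(i+\frac12)/L$, for $0\le i<L$. The function $r\mapsto|u-r|$ is affine on each interval $[i/L,(i+1)/L]$, so the midpoint rule is exact:
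$$\mathbb E_y|u-r(y)|=\int_0^1|u-r|\,dr=u^2-u+\tfrac12-(u-1)_+^2.$$
Consequently
$$\delta_1=\tau-\tfrac12\,\mathbb E\big(2\,\mathrm{acc}(w)-1\big)_+^2,\qquad \tau:=\mathbb E\big[2\,\mathrm{acc}(w)^2-\mathrm{acc}(w)+\tfrac14\big].$$

It remains to compute $\tau$. Let $e$ and $g$ be the initial and accepting vectors of the automaton. Let $A_1$ be the average of $A(c)$ over $c\in\Gamma$. Let $A_2$ be the average of $A(c)\otimes A(c)$, which runs two copies of the automaton in lockstep. Then
$$\mathbb E\,\mathrm{acc}(w)=e\,(2I-A_1)^{-1}g,\qquad \mathbb E\,\mathrm{acc}(w)^2=(e\otimes e)(2I-A_2)^{-1}(g\otimes g).$$
Thus $\tau$ is a computable rational. Every $w$ has positive probability, so $\delta_1\ge\tau$ exactly when no word has $\mathrm{acc}(w)>1/2$. Theorem 2 completes the proof. ∎

### C. A hidden clause

Both $\delta_1=0$ and $\delta_1=1$ are decidable in polynomial time [22, 5]. Our last example shows that telling "almost $0$" from "almost $1$" is hard. Satisfiability of a formula will control how quickly the product loses weight.

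**Theorem 7.** *Fix a rational $\alpha\ge1$. Given a terminating instance and $k\ge2$ in unary, it is NP-hard to distinguish $\delta_\alpha\le2^{-k}$ from $\delta_\alpha\ge1-2^{-k}$.*

*Proof.* Again take $\alpha=1$. Consider a 3-CNF formula with $m$ variables and $J$ clauses, each on three distinct variables. Let $\beta$ be the distribution obtained by choosing a uniform clause and then a uniform assignment violating it. Then $\beta(z)=0$ if $z$ satisfies the formula, and $\beta(z)\ge2^{-m}/J$ otherwise.

Put $\gamma=2^{-2k-m-1}/J$, $\kappa=\gamma^2$ and $\lambda=\gamma^3$. For $b\in\{0,1\}$, define a distribution on blocks $(z,y)\in\{0,1\}^m\times\{0,1\}$ by
$$\mu_b(z,y)=(1-\kappa)\beta(z)/2+\kappa\,2^{-m}\,[y=b].$$
A chain with $O(mJ)$ states generates one block, keeping the chosen clause hidden. Chain $b$ emits independent blocks from $\mu_b$, stopping with probability $\lambda$ before each one.

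The weight lost in one block is
$$h=1-\sum\sqrt{\mu_0\mu_1}=\tfrac12\sum\big(\sqrt{\mu_0}-\sqrt{\mu_1}\big)^2.$$
If the formula is satisfiable, the two blocks with a given satisfying assignment show that $h\ge\kappa2^{-m}$. If it is not, then $\mu_0,\mu_1\ge2^{-m}/(4J)$ everywhere. Each of the $2^{m+1}$ squares is then at most
$$\frac{(\mu_0-\mu_1)^2}{4\min(\mu_0,\mu_1)}\le J\kappa^22^{-m},$$
so $h\le J\kappa^2$.

The total weight of terminated runs is
$$B=\sum_{j\ge0}\lambda(1-\lambda)^j(1-h)^j=\frac{\lambda}{\lambda+(1-\lambda)h}.$$
In the satisfiable case $B\le\lambda/h\le2^m\gamma\le2^{-k}$. In the unsatisfiable case $1-B\le h/\lambda\le J\gamma\le2^{-2k-1}$. Now apply (2). ∎

## VI. Related work

*Distances between Markov chains.* Lyngsø and Pedersen [18] proved that computing total variation is NP-hard. Cortes et al. [9] computed $L_p$ distances for even $p$ with product automata, as we do for $\tau$ in §V-B. The closest works are [5], [16] and [8], discussed in the introduction. Kiefer and Sistla [17] give convergence rates when the distance is $1$; Theorem 3 applies at every distance. The digit-reading chain in §V-B is a variant of Rabin's automaton [20], and [5] uses a related chain to generate Bernoulli convolutions.

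*Approximation schemes.* Feng, Guo, Jerrum and Wang [11] gave a randomized relative approximation of total variation for product distributions. Feng, Liu and Liu [12] gave a deterministic one that also covers fully observed Markov chains over an explicit finite horizon. Theorem 5 needs no horizon. Recovering $\delta$ from the characteristic function of the privacy loss is a known accounting technique [23]. We combine it with the linear system of the product and with a quadrature whose error is relative.

*Verifying differential privacy.* Lockstep execution with shared outputs and a ghost cost is due to Barthe et al. [1]. Tschantz et al. [21] verify privacy of probabilistic automata by unwinding relations. The skewed bisimilarity distances originate in [7, 8], and [6] studies pure privacy for labelled Markov chains.

*Other work.* Using the decay of $\sum\sqrt{pq}$ to control the agreement of predictions is classical in the theory of merging and absolute continuity [3, 14]. The spanning argument in Lemma 4 is the one behind equivalence testing [22]. Theorem 3 makes the former quantitative by means of the latter.

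## VII. Conclusion

Weighting the paths of a self-product turns a sufficient condition for privacy into an exact formula for $\delta$. For labelled Markov chains, infinite words are no harder to approximate than finite words, and the formula gives efficient algorithms for deterministic chains. Exact comparison with a threshold is undecidable whether or not the inequality is strict.

Three questions remain. General approximation still lies between #P and PSPACE. We do not know whether exact threshold problems are decidable for deterministic chains. Theorem 4 does not cover the symmetric distance of [7], whose defining map is a maximum of two concave maps.

## Appendix A. Auxiliary lemmas

For distributions $x,x'$ on $S$, let $d_j(x,x')$ be the total variation distance between the first $j$ letters under $P_x$ and $P_{x'}$.

**Lemma 4.** *For all $x,x'$ and $j$, we have $d_j(x,x')\le K\,d_n(x,x')$.*

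*Proof.* Let $V_i$ be the span of the vectors $M(w)\mathbf 1$ with $|w|\le i$. Since $V_{i+1}=V_0+\sum_aM(a)V_i$, the sequence is constant once two consecutive terms agree. As $\dim V_0=1$, the space $V=V_{n-1}$ contains every $M(w)\mathbf 1$.

Choose a basis $u_i=M(w_i)\mathbf 1$ of $V$, for $1\le i\le r\le n$, with $|w_i|<n$. Its entries lie in $[0,1]$ and are multiples of $D^{-n}$. Select $r$ coordinates on which the basis forms a nonsingular matrix. The determinant has absolute value at least $D^{-n^2}$. By Cramer's rule, every $y\in V\cap[0,1]^S$ equals $\sum_ic_iu_i$ with $|c_i|\le n!\,D^{n^2}$.

For $E\subseteq\Sigma^j$, the vector $y=\sum_{w\in E}M(w)\mathbf 1$ lies in $V\cap[0,1]^S$. Therefore
$$|P_x(E)-P_{x'}(E)|=|(x-x')y|\le n\cdot n!\,D^{n^2}\max_i|P_x(w_i)-P_{x'}(w_i)|\le K\,d_n(x,x').\qquad∎$$

**Lemma 5.** *Let $X$ be as in §V-A, and let $0<\theta<1\le R$. If $X\in[\theta,R]$, let $X'$ be the largest number $\theta(1+\theta)^j\le X$ with $j$ an integer. Otherwise let $X'=0$. For every real $u$,*
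$$|\mathbb E\cos(Xu)-\mathbb E\cos(X'u)|\le3\sqrt\theta\,|u|+1/R.$$

*Proof.* Assume $u\ne0$. The event $X<\theta$ contributes at most $\theta|u|$. The event $X>R$ contributes at most $2/(\pi R)$.

In the remaining case $0\le X-X'\le\theta X$. Put $y=X|u|$. On $[0,y]$ we have $|\sin|\le\min(1,y)$, so
$$|\cos(Xu)-\cos(X'u)|\le\min\big(2,\ \theta y\min(1,y)\big)\le\sqrt{2\theta}\,\min(y^2,\sqrt y).$$
The density of $X$ at $x$ is at most $1/(\pi x^2)$. Hence
$$\mathbb E\min(y^2,\sqrt y)\le\frac{|u|}\pi\int_0^\infty\frac{\min(s^2,\sqrt s)}{s^2}\,ds=\frac{3|u|}\pi\le|u|.$$
Adding the three contributions and using $\theta+\sqrt{2\theta}\le3\sqrt\theta$ proves the claim. ∎

## Appendix B. Proof of the main theorem

*Proof of Lemma 3.* For a run $w$, abbreviate $d_j(x_1(w),x_2(w))$ to $d_j(w)$. For every continuation $z$,
$$\min\big(p(wz),\alpha q(wz)\big)\ge\min\big(p(w),\alpha q(w)\big)\cdot\min\big(P_{x_1(w)}(z),P_{x_2(w)}(z)\big).$$
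The last factor sums to $1-d_j(w)$ over $|z|=j$. By (1) and Lemma 4,
$$\delta_{\alpha,t+j}-\delta_{\alpha,t}\le\sum_{|w|=t}\min\big(p(w),\alpha q(w)\big)\,d_j(w)\le\sqrt\alpha\,K\sum_{|w|=t}\rho(w)\,d_n(w).$$
Let $j\to\infty$ and apply Cauchy–Schwarz with $B_t\le1$:
$$(\delta_\alpha-\delta_{\alpha,t})^2\le\alpha K^2\sum_{|w|=t}\rho(w)\,d_n(w)^2.$$
On the other hand, (2) gives
$$B_t-B_{t+n}=\sum_{|w|=t}\rho(w)\Big(1-\sum_{|z|=n}\sqrt{P_{x_1(w)}(z)\,P_{x_2(w)}(z)}\Big)\ge\frac12\sum_{|w|=t}\rho(w)\,d_n(w)^2.$$
The last two displays prove the lemma. ∎

*Proof of Theorem 3.* Sum Lemma 3 over $t=0,n,\dots,(N-1)n$. The right side telescopes to at most $2\alpha K^2$. The errors $\delta_\alpha-\delta_{\alpha,t}$ are nonnegative and nonincreasing, so
$$N(\delta_\alpha-\delta_{\alpha,nN})^2\le2\alpha K^2.$$
This is the claimed rate.

For the reduction, put
$$N=\lceil\alpha\rceil K^2\,2^{2k+5},\qquad T=nN,\qquad \lambda=2^{-k-2}/T.$$
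These numbers have polynomial bit length, and $\delta_\alpha-\delta_{\alpha,T}\le2^{-k-2}$.

Modify the chain to terminate with probability $\lambda$ before each letter. It now produces the finite word $w$ with probability $\lambda(1-\lambda)^{|w|}p(w)$ from $\pi_1$, and similarly from $\pi_2$. Its privacy parameter is therefore
$$\delta'_\alpha=\sum_{t\ge0}\lambda(1-\lambda)^t\,\delta_{\alpha,t}.$$
The terms with $t<T$ have total coefficient at most $\lambda T$. Hence
$$0\le\delta_\alpha-\delta'_\alpha\le\lambda T+2^{-k-2}=2^{-k-1}.$$

By Lemma 1, $\delta'_\alpha=\alpha\Delta-\alpha+1$, where $\Delta$ is the total variation distance of a terminating instance with one more state. It suffices to compute $\Delta$ within $2^{-k-1}/\alpha$, which Theorem 1 does in polynomial space. ∎
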